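\documentclass[12pt,leqno,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
\newcommand{\av}[1]{\langle#1\rangle}
\newcommand{\wst}{\overset{*}{\rightharpoonup}}

\begin{document}
\title{Maximal initial energy dissipation for the Rayleigh-Taylor instability:\\ general weak solutions and curved interfaces}
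\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For the inviscid Boussinesq system with a horizontal Rayleigh-Taylor interface, Gebhard and Kolumb\'an showed that maximal initial energy dissipation selects, among self-similar subsolutions, a linear density profile of half-width $\frac13gAt^2$. We prove this selection among all admissible weak solutions and subsolutions, and also for the inhomogeneous Euler equations at every Atwood number. Asymptotic self-similarity is part of the conclusion. The self-similar subsolution is optimal only to leading order: other weak solutions have dissipated more energy at almost every small time, and we find the sharp logarithmic correction. We then determine the optimal initial dissipation for the Boussinesq system with an arbitrary smooth interface. It is a surface integral whose density is given by a one-dimensional concave problem. Except at two inclinations a unique density profile is selected, and this profile is mixing exactly when the angle $\theta$ between the vertical and the normal pointing into the heavier fluid satisfies $\cos\theta>-\frac35$.
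\end{abstract}

\section{Introduction}

Two ideal fluids with constant densities $0<\rho_-<\rho_+$ are released from rest under gravity. We describe their motion by
\begin{align}\label{eq:system}
\begin{split}
\partial_t\big((1+\beta\rho)v\big)+\divv\big((1+\beta\rho)v\otimes v\big)+\nabla p&=-\rho gAe_n,\\
\divv v&=0,\\
\partial_t\rho+\divv(\rho v)&=0
\end{split}
\end{align}
on $\Omega\times(0,T)$. Here $\Omega=\Sigma\times(-L,L)$ has dimension $n\geq2$, and $\Sigma$ is the cube $(0,1)^{n-1}$ or the torus $\T^{n-1}$ of volume one. The function $\rho\in\{\pm1\}$ indicates which fluid is present, $v$ is the velocity, $p$ the pressure, $g$ the gravitational constant and $A=\frac{\rho_+-\rho_-}{\rho_++\rho_-}$ the Atwood number. The parameter $\beta\in[0,1)$ lets us treat two models at once: $\beta=0$ is the Boussinesq system, and $\beta=A$ is the inhomogeneous Euler system with density $\frac{\rho_++\rho_-}{2}(1+A\rho)$. The walls are impermeable and frictionless. Initially $v=0$ and $\rho=\rho_0$, the classical example being
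\begin{equation}\label{eq:flat}
\rho_0(x)=\sign(x_n).
\end{equation}

\subsection{Selection by maximal dissipation}

The convex integration method of De Lellis and Sz\'ekelyhidi \cite{DS} yields infinitely many mixing solutions with initial data \eqref{eq:flat}, see \cite{GKSz,GK,GK2}. Even their coarse-grained behaviour, described by a subsolution, is not unique. Following Dafermos \cite{Daf}, one may try to select the behaviour for which the dissipated energy $D(t)$ initially grows fastest.

Gebhard and Kolumb\'an \cite[Theorem 2.9]{GK} did this for $\beta=0$ among subsolutions with zero mean velocity, density $f(x_n/a(t))$ with $f$ odd, and a one-parameter ansatz for the kinetic energy. The optimal choice is $f(y)=y$, $a(t)=\frac13gAt^2$, and it has $D(t)=\frac1{81}g^3A^3t^4$. In \cite{GK2} they solved the corresponding problem for $\beta=A$ among rarefaction waves of conservation laws with convex flux. Kolumb\'an and Oroszki \cite{KO} recently treated the Boussinesq limit of that problem. In all three works the interface is horizontal, and the competitors are assumed to be one-dimensional and self-similar.

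\subsection{Informal outline of results}

We remove these assumptions. For the data \eqref{eq:flat} we show that every admissible weak solution or subsolution satisfies
\[
\liminf_{t\to0}\frac{D(t)}{t^4}\leq\frac{g^3A^3}{81(1-\beta^2)}.
\]
Equality forces both the density and the velocity to approach the known self-similar flow as $t\to0$.

One might expect that this flow also dissipates the most at all small times. This is false. The Boussinesq system has bounded admissible weak solutions with
\[
D(t)=\frac{g^3A^3t^4}{81}\left(1+\frac{1+o(1)}{3\log^2t}\right),
\]
and the coefficient $\frac13$ cannot be increased.

For $\beta=0$ and an arbitrary smooth closed interface $\Gamma$ in a periodic channel we prove
\begin{equation}\label{eq:intro}
\sup\ \liminf_{t\to0}\frac{D(t)}{t^4}=g^3A^3\int_\Gamma\kappa(\theta)\,d\sigma,
\end{equation}
where the supremum is over all admissible weak solutions and $\theta$ is the inclination of $\Gamma$. An inclined interface develops a vortex sheet of strength proportional to $t$, so that shear and buoyancy dissipate energy at the same order. Their interaction is described by a cell problem with value $\kappa(\theta)$. We have $\kappa(0)=\frac1{81}$, and $\kappa(\theta)=\frac9{320}\sin^3\theta$ if $\cos\theta\leq-\frac35$. Where $|\cos\theta|\neq\frac35$, all maximizing sequences in \eqref{eq:intro} select the same density profile.

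\subsection{Comparison to other work}

Our estimate for the horizontal interface starts from the sharp inequality between mixing and potential energy used by Kalinin, Menon and Wu \cite{KMW}, following Menon and Otto \cite{MO}. They combine it with energy conservation to bound the growth of the mixing zone. We keep the dissipation and the remainder terms, and average with respect to $dt/t$.

For curved interfaces we combine this averaging with a relative energy identity, as in \cite{BDS}. The use of convexity in optimizing the time-integrated energy of relaxed Euler flows goes back to Brenier \cite{Bre}. Subsolutions around curved interfaces were built for the Muskat problem in \cite{CCF,FS}, and for vortex sheets by Mengual and Sz\'ekelyhidi \cite{MS}, who optimize the initial dissipation within their construction, extending \cite{Sz}. Sharp bounds on initial energy losses of order $t$ for homogeneous Euler flows appear in \cite[Section 13]{Conv}. For the compressible Euler equations, Chiodaroli and Kreml \cite{CK} showed that self-similar solutions need not dissipate the most.

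\subsection{Outline of the paper}

Section \ref{sec:results} contains the precise statements. Section \ref{sec:flat} treats the horizontal interface, Section \ref{sec:cell} the cell problem, and Section \ref{sec:curved} curved interfaces.

\section{Statement of results}\label{sec:results}

Measuring time in units of $(gA)^{-1/2}$, we assume from now on that $gA=1$. The following notion covers weak solutions and subsolutions at once. It is a way of writing measure-valued solutions \cite{DM} without concentrations.

\begin{definition}[Averaged solutions]\label{def:sol}
An averaged solution is a measurable random field $(\rho,v)$ on $\Omega\times(0,T)$ with $\rho\in\{\pm1\}$ and $\E\int_0^T\int_\Omega|v|^2<\infty$, such that
\begin{gather*}
\E\int_0^T\!\!\int_\Omega(1+\beta\rho)v\cdot(\partial_t\Phi+v\cdot\nabla\Phi)-\rho\Phi_n=0,\qquad \E\int_0^T\!\!\int_\Omega v\cdot\nabla\Psi=0,\\
\E\int_0^T\!\!\int_\Omega\rho(\partial_t\Psi+v\cdot\nabla\Psi)+\int_\Omega\rho_0\Psi(\cdot,0)=0
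\end{gather*}
for all $\Phi,\Psi\in C^\infty_c(\overline\Omega\times[0,T))$ with $\Phi$ divergence-free and tangent to $\partial\Omega$. A weak solution is a deterministic averaged solution. We set
\[
D(t):=\E\int_\Omega(\rho_0-\rho)x_n-\tfrac12(1+\beta\rho)|v|^2\,dx,\qquad J:=\liminf_{t\to0}\frac{D(t)}{t^4},
\]
and call the solution admissible if $D\geq0$ almost everywhere.
\end{definition}

Limits involving $D$ are taken outside a null set of times, and $\E\rho$ is identified with its weakly continuous representative. The time $T>0$ may depend on the solution.

\subsection{Subsolutions}

Let $\beta=0$. A \emph{subsolution} is a bounded tuple $(\bar\rho,\bar v,m,S)$, with $S$ symmetric, which satisfies the identities of Definition \ref{def:sol} in place of $\E(\rho,v,\rho v,v\otimes v)$, as well as $|\bar\rho|\leq1$ and
\[
R:=S-\bar v\otimes\bar v-\frac{(m-\bar\rho\bar v)\otimes(m-\bar\rho\bar v)}{1-\bar\rho^2}\geq0.
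\]
Where $|\bar\rho|=1$ we require $m=\bar\rho\bar v$ and omit the quotient. Put $v_\pm:=(\bar v\pm m)/(1\pm\bar\rho)$.

Every subsolution consists of the moments of an averaged solution. Indeed, take $\rho=\pm1$ with mean $\bar\rho$, and $v=v_\rho+R^{1/2}Z$ with an independent standard Gaussian vector $Z$. The subsolutions of \cite{GK} are of this kind and have the same energy. In the other direction we use known convex integration theorems in the following form.

\begin{proposition}\label{prop:ci}
Let a subsolution be continuous, with $R>0$, on two disjoint open sets $\mathscr U\neq\emptyset$ and $\mathscr V$, and let $R=0$ a.e.\ elsewhere. Assume that $|\bar\rho|<1$ and $v_\pm$ are bounded on $\mathscr U$, that $|\bar\rho|=1$ a.e.\ outside $\mathscr U$, and that $(|v_+|^2-|v_-|^2)1_{\mathscr U}\in C^0([0,T];L^2(\Omega))$. Then there are infinitely many bounded weak solutions whose dissipated energy differs from that of the subsolution by at most $t^5$ for a.e.\ $t$.
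\end{proposition}

\begin{proof}
Let $S^\circ$ be the trace-free part of $S$. On $\mathscr V$ the density is locally constant and $\bar v\otimes\bar v-S^\circ<\frac1n(\tr S)\id$. The subsolution criterion for the Euler equations (\cite{DS}, in the form given in \cite{Sz}) changes $(\bar v,S^\circ)$ on $\mathscr V$, preserving the linear equations and $\tr S$, so that $S=\bar v\otimes\bar v$ a.e.\ there. We keep $m=\bar\rho\bar v$ on $\mathscr V$.

Next let $e[\cdot]$ be the affine function with $ne[\pm1]=|v_\pm|^2+\tr R$ on $\mathscr U$ and $ne[\pm1]=\tr S$ elsewhere. Then $ne[\bar\rho]=\tr S$, and on $\mathscr U$
\[
|v_\pm|^2<ne[\pm1],\qquad \lambda_{\max}(S-R-S^\circ)<e[\bar\rho].
\]
Under these conditions \cite[Theorem 2.5]{GK} gives infinitely many weak solutions with $|v|^2=ne[\rho]$, whose total energy is within $t^5$ of that of the subsolution. Both results only add localized plane waves, compactly supported in $\mathscr V$ or $\mathscr U$, and pass to limits. They therefore preserve periodicity and the boundary conditions contained in Definition \ref{def:sol}.
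\end{proof}

\subsection{The horizontal interface}

The function $h(r):=\frac{1-r^2}{1-\beta r}$ is uniformly concave on $[-1,1]$. Define the Lipschitz function $f:\R\to[-1,1]$ by
\[
h'(f(y))=-2y\quad\text{for }-\tfrac1{1+\beta}\leq y\leq\tfrac1{1-\beta},\qquad f(y)=\sign y\quad\text{otherwise}.
\]
For $\beta=0$ this is the linear profile of \cite{GK}, and for $\beta=A$ it is the profile of \cite{GK2,KMW}. For $a>0$ let
\[
\omega_a:=\frac{\rho-f(x_n/a)}{1-\beta f(x_n/a)},\qquad D_*:=\frac1{81(1-\beta^2)}.
\]

\begin{theorem}\label{thm:flat}
Let $\beta\in[0,1)$. Every admissible averaged solution with data \eqref{eq:flat} has the following properties.
\begin{enumerate}[a)]
\item $J\leq D_*$. More precisely, for all $0<t_1<t_2<T$,
\[
\int_{t_1}^{t_2}\left(\frac{D(t)}{D_*t^4}-1\right)\frac{dt}t\leq\frac94.
\]
\item If $J=D_*$, then as $t\to0$
\begin{gather*}
\E\rho\left(x',\tfrac13t^2y,t\right)\wst f(y)\quad\text{in }L^\infty_{loc}(\overline\Sigma\times\R),\\
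\E\int_0^t\!\!\int_\Omega\left|v(x,s)+\tfrac s3\,\omega_{s^2/3}(x,s)e_n\right|^2dx\,ds=o(t^5).
\end{gather*}
\item $\displaystyle\liminf_{t\to0}\ (\log t)^2\left(\frac{D(t)}{D_*t^4}-1\right)\leq\frac13$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:log}
For the data \eqref{eq:flat} there is an averaged solution with $D(t)=D_*t^4$, and there is an admissible one with
\begin{equation}\label{eq:log}
D(t)=D_*t^4\left(1+\frac{1+o(1)}{3\log^2t}\right).
\end{equation}
If $\beta=0$, then \eqref{eq:log} holds for infinitely many bounded admissible weak solutions.
\end{theorem}

For $\beta=A$ and $n=2,3$, weak solutions in the periodic channel with $J$ arbitrarily close to $D_*$ are constructed in \cite{GK2}.

\begin{remark}
In b) the space-time integral of $|v|^2$ is of order $t^5$, so the velocity is determined by the density to leading order. For $\beta=0$ the limiting velocity makes $\frac12|v|^2+\frac13\rho x_n$ independent of $\rho$ in the mixing zone. Thus the energy ansatz selected in \cite{GK} is recovered as well.
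\end{remark}

\subsection{The cell problem}

A \emph{profile} is a pair $(Q,N)$ of locally absolutely continuous functions of $y\in\R$ such that, with
\begin{equation}\label{eq:profile}
\begin{gathered}
r:=\sign y+Q',\qquad j:=2yQ'-2Q,\\
k:=2yN'-3N-\tfrac34j,\qquad W_0:=\frac{j^2}{1-r^2},
\end{gathered}
\end{equation}
we have $|r|\leq1$, $N'\in L^2$ and $Q,N,yN',W_0\in L^1$. Here $0/0=0$, and $j$ has to vanish where $|r|=1$. One should think of $r$ as the mean density of a self-similar layer and of $j$ as its normal flux, while $N$ describes the tangential velocity.

For $\theta\in[0,\pi]$ write $c=\cos\theta$, $s=\sin\theta$, and define
\begin{gather*}
H(k,W_0):=\inf_{W>W_0}\tfrac12\left(W+k^2/W\right),\\
\cD_\theta(Q,N):=\int_\R cQ+\frac{s^2}2\left(\frac9{16}-\Big(N'-\frac34r\Big)^2\right)-H(sk,W_0)\,dy.
\end{gather*}
Let $\kappa(\theta)$ be the supremum of $\cD_\theta$ over all profiles.

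\begin{proposition}\label{prop:cell}
The function $\kappa$ is finite and continuous, and the supremum is attained.
\begin{enumerate}[a)]
\item If $|\cos\theta|\neq\frac35$, all maximizers have the same density $r_\theta$, and the densities of every maximizing sequence converge weakly-$*$ to $r_\theta$.
\item $\kappa(0)=\frac1{81}$ and $r_0(y)=\max\{-1,\min\{1,3y\}\}$.
\item $\kappa(\theta)\geq\frac9{320}\sin^3\theta$, with equality if and only if $\cos\theta\leq-\frac35$.
\item Maximizers have $r=\sign$ if $\cos\theta<-\frac35$, and $r\neq\sign$ if $\cos\theta>-\frac35$. For $\cos\theta=-\frac35$ both cases occur.
\end{enumerate}
\end{proposition}

\subsection{Curved interfaces}

Let $\beta=0$ and $\Sigma=\T^{n-1}$. Let $\Gamma\subset\Omega$ be a smooth compact hypersurface without boundary, and let $\rho_0=\pm1$ be locally constant on $\Omega\setminus\Gamma$ and change sign across $\Gamma$. This includes periodic graphs, overhanging interfaces, bubbles and drops. Let $\nu$ be the unit normal pointing into $\{\rho_0=1\}$, and define $\theta$ by $\cos\theta=\nu\cdot e_n$.

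The Leray projection $w$ of $-\rho_0e_n$ is the initial acceleration of the fluid. Its normal component is continuous across $\Gamma$. A \emph{mean profile} of an averaged solution is any weak-$*$ accumulation point in $L^\infty(\Gamma\times\R)$, as $\varepsilon\to0$, of
\[
(\sigma,y)\mapsto\frac1{|\log\varepsilon|}\int_\varepsilon^T\E\rho\Big(\sigma+t^2\big(y+\tfrac12w\cdot\nu\big)\nu,\,t\Big)\frac{dt}t,
\]
where $\rho:=0$ outside $\Omega$. Every averaged solution has at least one mean profile.

\begin{theorem}\label{thm:curved}
Let $J_\Gamma:=\int_\Gamma\kappa(\theta)\,d\sigma$.
\begin{enumerate}[a)]
\item Every admissible averaged solution satisfies $J\leq J_\Gamma$.
\item For every $\varepsilon>0$ there is a bounded admissible weak solution with $J\geq J_\Gamma-\varepsilon$.
\item If a sequence of admissible averaged solutions satisfies $J\to J_\Gamma$, then their mean profiles converge weakly-$*$ to $r_{\theta(\sigma)}(y)$ on $\{|\cos\theta|\neq\frac35\}\times\R$.
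\end{enumerate}
\end{theorem}

\begin{remark}
We do not decide whether $J_\Gamma$ is attained for curved $\Gamma$, nor whether the density profile is unique for $\cos\theta=\frac35$. The upper bounds apply in particular to solutions satisfying the local energy inequality, but we do not claim that inequality for the solutions constructed here.
\end{remark}

In the rest of the paper, integrals and $L^2(\Omega)$ norms $\|\cdot\|$ of quantities built from an averaged solution include the expectation.

\section{The horizontal interface}\label{sec:flat}

\subsection{A differential inequality}

Integrating by parts and substituting $r=f(y)$, one finds
\begin{equation}\label{eq:constants}
\begin{gathered}
\mu:=\int_\R y(\sign y-f)\,dy=\frac18\int_{-1}^1h'(r)^2\,dr=\frac1{3(1-\beta^2)},\\
\int_\R h(f)\,dy=4\mu.
\end{gathered}
\end{equation}
The released potential energy $P(t):=\int_\Omega(\rho_0-\rho)x_n\,dx\geq0$ is absolutely continuous, with $P(0)=0$ and $\dot P=-\int_\Omega\rho v_n\,dx$. Define $a(t)\geq0$ by $P=\mu a^2$, and put
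\[
\cX(t):=\frac12\int_\Omega(1+\beta\rho)\Big|v+\frac{\dot a}2\omega_ae_n\Big|^2dx
\]
where $a>0$, and $\cX:=0$ where $a=0$.

\begin{lemma}\label{lem:ode}
Almost everywhere on $\{a>0\}$ we have $D+\cX\leq\mu\left(a^2-\frac12a\dot a^2\right)$.
\end{lemma}

\begin{proof}
Write $y=x_n/a$ and $f=f(y)$. Since $\rho^2=1$,
\begin{align}
(1+\beta\rho)\omega_a&=\rho-\frac{f-\beta}{1-\beta f},\label{eq:id1}\\
(1+\beta\rho)\omega_a^2&=h(f)+h'(f)(\rho-f)\leq h(f)+2y(f-\rho).\label{eq:id2}
\end{align}
The inequality is an equality where $|f|<1$. Where $f=\pm1$ it holds because $2y+h'(f)$ and $f-\rho$ have the same sign. Extend $\rho$ by $\rho_0$ to $\Sigma\times\R$ and integrate \eqref{eq:id2}. By \eqref{eq:constants},
\begin{equation}\label{eq:omega}
\int_\Omega(1+\beta\rho)\omega_a^2\,dx\leq4\mu a-2\mu a+\frac{2P}a=4\mu a.
\end{equation}
Incompressibility gives $\int_\Sigma v_n\,dx'=0$, so \eqref{eq:id1} implies $-\int_\Omega(1+\beta\rho)\omega_av_n\,dx=\dot P=2\mu a\dot a$. Expanding the square in $\cX$, we see that the kinetic energy is at least $\cX+\mu a\dot a^2-\frac12\mu a\dot a^2$.
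\end{proof}

With $b:=\sqrt{3a}$ the lemma reads
\begin{equation}\label{eq:b}
D+\cX\leq D_*b^4(3-2\dot b^2).
\end{equation}

\subsection{Selection of the profile}

\begin{proof}[Proof of Theorem \ref{thm:flat}]
By admissibility, $|\dot b|\leq\sqrt{3/2}$ on $\{b>0\}$. Hence $b$ is Lipschitz, \eqref{eq:b} holds for a.e.\ $t$, and $u:=b/t$ takes values in $[0,\sqrt{3/2}]$. In this proof a prime denotes $t\frac d{dt}$, so that $\dot b=u+u'$. Let
\[
\varphi:=\tfrac23(1-u^6),\qquad \Pi(u):=1-3u^4+2u^6=(1-u^2)^2(1+2u^2).
\]
Dividing \eqref{eq:b} by $D_*t^4$ gives
\begin{equation}\label{eq:mono}
\varphi'\geq\left(\frac D{D_*t^4}-1\right)+\Pi(u)+2u^4u'^2+\frac{\cX}{D_*t^4}.
\end{equation}
Since $\varphi$ stays in an interval of length $\frac94$, integration proves a).

Suppose $J=D_*$. Then $\varphi'\geq\Pi(u)-o(1)$ as $t\to0$. At small times $\varphi$ therefore cannot decrease through a given compact interval that does not contain $0$. So $\varphi$ has a limit as $t\to0$. As $\varphi$ is bounded, $\Pi(u)$ must tend to zero, that is, $u\to1$. Now \eqref{eq:mono} yields
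\[
\int_t^{2t}\big(u'(s)^2+s^{-4}\cX(s)\big)\frac{ds}s\to0.
\]
We have $a=\frac13t^2u^2$ and $\frac12\dot a=\frac t3u(u+u')$. By \eqref{eq:omega} and the Lipschitz continuity of $f$,
\[
\big\|\tfrac12\dot a\,\omega_a-\tfrac t3\omega_{t^2/3}\big\|^2\leq Ct^4\big((u-1)^2+u'^2\big).
\]
Summation over dyadic time intervals gives the second assertion of b).

For the first one, let $(\rho^\lambda,\lambda v^\lambda,\lambda m^\lambda)(x',y,s)$ be the value of $\E(\rho,v,\rho v)$ at $(x',\lambda^2y,\lambda s)$. The kinetic energy is at most $P\leq Ct^4$, so $v^\lambda$ and $m^\lambda$ are bounded in $L^\infty(0,2;L^2)$ as $\lambda\to0$. Denoting the horizontal divergence by $\divv'$, we have
\[
\partial_yv_n^\lambda+\lambda^2\divv'v^\lambda=0,\qquad \partial_s\rho^\lambda+\partial_ym_n^\lambda+\lambda^2\divv'm^\lambda=0.
\]
Any weak limit of $v_n^\lambda$ is square integrable and independent of $y\in\R$, hence zero. By the assertion already proved,
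\[
v_n^\lambda+\frac s3\,\frac{\rho^\lambda-f(3y/s^2)}{1-\beta f(3y/s^2)}\to0\quad\text{in }L^2.
\]
Thus $\rho^\lambda\wst f(3y/s^2)$ in space-time. The equation for $\rho^\lambda$ gives weak equicontinuity in $s$, so the convergence also holds at $s=1$. This proves b).

Suppose that the lower limit in c) exceeds some $\gamma>\frac13$. Then $J=D_*$, so $u\to1$ and $\Pi(u)=(\frac34+o(1))\varphi^2$. For $\ell:=-\log t$ and $\psi:=\ell\varphi$, inequality \eqref{eq:mono} gives at small times
\[
\ell\psi'\geq\gamma-\psi+\big(\tfrac34-o(1)\big)\psi^2\geq\delta(1+\psi^2)
\]
with some $\delta>0$, because $3\gamma>1$. Hence $(\arctan\psi)'\geq\delta/\ell$. This is impossible, since $\int_0\frac{dt}{t\ell}=\infty$.
\end{proof}

\subsection{Beyond self-similar growth}

\begin{proof}[Proof of Theorem \ref{thm:log}]
Let $b\in C^1([0,T])$ with $b(0)=0$ and $b>0$ otherwise. Put $a=b^2/3$, and take $T$ so small that $a<(1-\beta)L$. Let $\rho=\pm1$ have mean $f(x_n/a)$, and set $v=-\frac12\dot a\,\omega_ae_n$.

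Then $\E v=0$ and $\E\rho v=-\frac12\dot a\,h(f)e_n$, so the mass balance follows from the definition of $f$. All terms in the weak momentum balance vanish, because $v$ is vertical, its moments do not depend on $x'$, and $\int_\Sigma\Phi_n\,dx'=0$. We have obtained an averaged solution, and by \eqref{eq:constants} and \eqref{eq:id2} it satisfies $D=D_*b^4(3-2\dot b^2)$.

The choice $b=t$ gives $D=D_*t^4$. For $b=tu$ with $u=1-\frac1{6\ell}$ and $\ell=-\log t$, we get
\[
\frac D{D_*t^4}=1-\Pi(u)-4u^5t\dot u-2u^4(t\dot u)^2=1-\frac1{3\ell^2}+\frac2{3\ell^2}+O(\ell^{-3}).
\]
This is \eqref{eq:log}, and it implies admissibility for small $T$.

If $\beta=0$, the moments form a subsolution with $R=0$. Adding $t^3(1-\bar\rho^2)\id$ to $S$ preserves the equations and changes $D$ by $O(t^5)$. Proposition \ref{prop:ci} then applies with $\mathscr U=\{|x_n|<a\}$ and $\mathscr V=\emptyset$.
\end{proof}

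\section{The cell problem}\label{sec:cell}

The function $H$ is convex and $1$-Lipschitz in each variable. It equals $|k|$ for $W_0\leq|k|$ and is strictly increasing in $W_0$ for $W_0\geq|k|$. Moreover $H\geq\max\{|k|,W_0/2\}$. Since
\begin{equation}\label{eq:W0}
W_0=\frac12\left(\frac{j^2}{1+r}+\frac{j^2}{1-r}\right)
\end{equation}
is convex in $(r,j)$, the functional $\cD_\theta$ is concave.

For every profile $Q$ is $2$-Lipschitz, $yQ'\leq0$, $Q\geq0$ and $j\leq0$. With $P:=\int Q$ we have $\int|yQ'|=P$ and $\int|j|=4P$. The linear profile of half-width $a$ is given by
\[
Q_a(y):=\frac{(a-|y|)_+^2}{2a}.
\]
It has $r=y/a$ and $W_0=a^2-y^2$ on $(-a,a)$.

\subsection{Maximizers}

\begin{proof}[Proof of Proposition \ref{prop:cell}]
\textbf{Step 1. Bounds.}
Let $B:=\int H(sk,W_0)+\frac12s^2N'^2$, so that
\[
\cD_\theta=\int\Big(cQ+\tfrac9{32}s^2(1-r^2)+\tfrac34s^2N'r\Big)dy-B.
\]
We have $\int(1-r^2)\leq2\int|Q'|=4Q(0)\leq4\sqrt{2P}$, and by the Cauchy-Schwarz inequality
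\begin{equation}\label{eq:cs}
16P^2\leq\int W_0\,dy\int(1-r^2)\,dy.
\end{equation}
Hence $P\leq B^{2/3}$. Next, $s\|2yN'-3N\|_{L^1}\leq B+3P$ and $\int(3N-2yN')\sign N=5\int|N|$. It follows that
\[
s\|N\|_{L^1}+s\|yN'\|_{L^1}\leq C(1+B).
\]
Splitting $\R$ at $|y|=(1+B)^{1/3}$ gives $s\|N'\|_{L^1}\leq C(1+B)^{2/3}$. Altogether $\cD_\theta\leq C(1+B)^{2/3}-B$, so $\kappa$ is finite.

The same argument works for any $(c,s^2)\in\R\times[0,\infty)$. On this half-plane the supremum is a finite supremum of affine functions of $(c,s^2)$, and hence continuous \cite[Theorem 10.2]{Roc}.

\textbf{Step 2. Compactness.}
Consider a maximizing sequence, with $N=0$ if $s=0$. By Step 1 a subsequence converges weakly in $H^1_{loc}$ to a profile. The integral over $(-Y,Y)$ in $\cD_\theta$ is upper semicontinuous by concavity. On $\{|y|>Y\}$ the integrand is at most $Q+|Q'|+|N'|$. The last two terms contribute at most $C/Y$. Since $2Q\leq|j|\leq(2W_0|Q'|)^{1/2}$, the first contributes at most $CY^{-1/2}$. Letting $Y\to\infty$ shows that the limit is a maximizer. For a) it remains to prove that its density is unique.

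\textbf{Step 3. The case $s=0$.}
For $\theta=\pi$ we have $\cD_\theta\leq-P$, so $\kappa=0$ and $Q=0$. For $\theta=0$ let $P=a^2/3>0$, and let $r^a$ be the density of $Q_a$. Then
\[
1-r^2\leq1-(r^a)^2+\tfrac{2y}a(r^a-r)-(r-r^a)^2,\qquad\int y(r^a-r)\,dy=0.
\]
So $\int(1-r^2)\leq\frac43a$, with equality only for $r=r^a$. By \eqref{eq:cs}, $\cD_0\leq\frac13a^2-\frac23a^3\leq\frac1{81}$, with equality exactly for $Q=Q_{1/3}$. This proves b). From now on let $s>0$.

\textbf{Step 4. Uniqueness.}
Let $(Q+\lambda q,N+\lambda\tilde N)$, $\lambda\in[-1,1]$, be the segment between two maximizers. For a.e.\ $y$, each concave term of the integrand is affine in $\lambda$. The quadratic term gives $\tilde N=\frac34q$, and therefore $k_\lambda=k-\frac34\lambda q$.

Suppose that $q\neq0$ on an open interval $I$, and fix such a $y\in I$. The pair $(r_\lambda,j_\lambda)$ is not constant in $\lambda$, since $2yr_\lambda-j_\lambda=2(|y|+Q+\lambda q)$. As $j_\lambda=0$ whenever $|r_\lambda|=1$, it follows that $|r_\lambda|<1$ for $|\lambda|<1$. On this interval $W_0$ is convex and analytic in $\lambda$. By \eqref{eq:W0} it is affine only if both quotients $j_\lambda/(1\pm r_\lambda)$ are constant. So $W_0$ vanishes identically or is strictly convex.

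If $W_0>s|k_\lambda|$ for some $|\lambda|<1$, then $H(sk_\lambda,W_0)$ would be strictly convex nearby. Hence $W_0\leq s|k_\lambda|=H(sk_\lambda,W_0)$ throughout. As $|k_\lambda|$ is then affine and $k_\lambda$ is not constant, $k_\lambda$ has no zero in $(-1,1)$. We conclude that at $\lambda=0$, for a.e.\ $y\in I$, the point $(r,j,k)$ lies in the open set
\[
O:=\{|r|<1,\ W_0<s|k|\}.
\]

Let $\chi$ be a Lipschitz function with compact support in $I$, such that the distance of $(r,j,k)$ from $\partial O$ is bounded away from zero on $\{\chi'\neq0\}$. Consider the profile $(Q+\lambda\chi q,N+\frac34\lambda\chi q)$ for small $|\lambda|$. Where $\chi'=0$ its values lie on the segment above, and elsewhere they remain in the same component of $O$. Its value therefore differs from $\kappa(\theta)$ by exactly
\[
\lambda\int_I\big(c+\tfrac34s\sign k\big)\chi q\,dy,
\]
and this integral has to vanish. Such functions $\chi$ approximate every element of $C^1_c(I)$ uniformly: set its derivative to zero where the distance from $\partial O$ is small, and correct its mean on the remaining set. Hence $|c|=\frac34s$, that is, $|c|=\frac35$. This proves a).

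\textbf{Step 5. The threshold.}
Let $b:=\frac34s$ and $y_*:=b/5$, and let $\phi$ be the odd function with $\phi'=\min\{1,(y_*/|y|)^{5/2}\}$. Then $\phi$ is bounded and
\[
3\phi+2y\phi'=b\sign y+\Lambda_*',\qquad\Lambda_*:=\tfrac52(y_*-|y|)_+^2.
\]
For a profile put $\Lambda:=bQ-sN$. Then
\[
sk=3\Lambda-2y\Lambda'-bQ,\qquad s\big(N'-\tfrac34r\big)=-\Lambda'-b\sign y.
\]
Using $H(sk,W_0)\geq\phi'sk$ and integrating by parts, we obtain
\begin{equation}\label{eq:dual}
\cD_\theta\leq\int(c+b\phi')Q-\tfrac12\Lambda'^2+\Lambda_*'\Lambda'\,dy\leq\int(c+b\phi')Q\,dy+\tfrac9{320}s^3,
\end{equation}
because $\frac12\int\Lambda_*'^2=b^3/15$.

Equality holds if $\Lambda=\Lambda_*$ and either $Q=0$ or $Q=Q_a$ with $a$ small. Indeed, in these cases $W_0\leq sk$, and $k$ is supported where $\phi'=1$. The value is then $(c+b)P+\frac9{320}s^3$. Since $c+b$ has the sign of $\cos\theta+\frac35$ and $\phi'\leq1$, statements c) and d) follow from \eqref{eq:dual}.
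\end{proof}

\subsection{Regular almost maximizers}

\begin{lemma}\label{lem:layer}
For every $\varepsilon>0$ there are $a,\delta>0$ and random variables $\varrho\in\{\pm1\}$, $\alpha$, $\omega$, depending on $(\theta,y)$, with the following properties.
\begin{enumerate}[(i)]
\item Their moments of order at most two are finite sums of products of a smooth function of $\cos\theta$ and a Lipschitz function of $y$. For $|y|\geq a$ we have $(\varrho,\alpha,\omega)=(\sign y,0,0)$.
\item For each $\theta$ there is a profile supported in $[-a,a]$, with $1-r^2\geq\delta(a-|y|)$, such that
\[
\E\varrho=r,\quad\E\omega=0,\quad\E\varrho\omega=j,\quad\E\alpha=N',\quad\E\alpha\omega=2yN'-3N.
\]
\item $\int cQ+\E\big(\frac34s^2\varrho\alpha-\frac12s^2\alpha^2-\frac12\omega^2\big)\,dy>\kappa(\theta)-\varepsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the Lipschitz continuity and monotonicity of $H$, an approximation of a profile loses arbitrarily little in $\cD_\theta$, uniformly in $\theta$, provided that $Q$, $(1+|y|)Q'$, $N$, $yN'$ converge in $L^1$, $N'$ converges in $L^2$, and the positive part of the change in $W_0$ tends to zero in $L^1$.

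We may thus cut off and mollify $N$. We may also replace $Q$ by $(Q-\lambda)_+$ with small $\lambda>0$, which does not increase $W_0$. By continuity in $\theta$ and compactness, finitely many profiles of this kind suffice to exceed $\kappa(\theta)-\varepsilon$ for every $\theta$. Choose $a$ such that all are supported in $(-a,a)$.

In each of them replace $Q$ by $(1-\lambda)Q+\lambda Q_a$ with small $\lambda>0$, using the convexity of $W_0$. Then mollify the function $Q+|y|$ belonging to the first summand with an even kernel. This last change takes place on a compact subset of $(-a,a)$, where $1-r^2$ is bounded below, so $W_0$ converges by dominated convergence. Now $r,j,k$ are Lipschitz, $1-r^2\geq\delta(a-|y|)$ for some $\delta>0$, and $|j|+|k|\leq C(1-r^2)$.

Fix $\theta_0$ and one of these profiles with $\cD_{\theta_0}>\kappa(\theta_0)-\varepsilon$. On $(-a,a)$ let
\[
W:=\max\{W_0,|k|\sin\theta_0\}+\lambda(1-r^2),\qquad\lambda>0.
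\]
Take independent signs $\varrho,Z$ with means $r$ and $0$, and put
\[
\omega:=\frac{j(\varrho-r)}{1-r^2}+\sqrt{W-W_0}\,Z,\qquad\alpha:=N'+\frac34(\varrho-r)+\frac kW\omega.
\]
Then (ii) holds, and the remaining moments are determined by $\E\omega^2=W$ and
\[
\E\varrho\alpha=rN'+\tfrac34(1-r^2)+\frac{jk}W,\qquad\E\big(\alpha-\tfrac34\varrho\big)^2=\big(N'-\tfrac34r\big)^2+\frac{k^2}W.
\]
They extend to Lipschitz functions on $\R$ as required in (i), since $|j|+|k|\leq CW$.

For small $\lambda$, (iii) holds at $\theta_0$, and hence near $\theta_0$ for the same random variables. Cover $[-1,1]\ni\cos\theta$ by finitely many such neighbourhoods. Choose among the corresponding triples at random, with probabilities given by a subordinate smooth partition of unity. The identities in (ii) and the left-hand side of (iii) are linear in the law of the triple, and $1-r^2$ is concave, so all properties follow.
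\end{proof}

\section{Curved interfaces}\label{sec:curved}

Throughout this section $\beta=0$ and $t$ is small. On $\Gamma$ we write $e_n=c\nu+\tau$, so that $\tau$ is tangent and $|\tau|=s$.

\subsection{Moving coordinates}

Reparametrizing the normal lines of $\Gamma$, we obtain coordinates $(\sigma,z)\in\Gamma\times(-z_0,z_0)$ on a collar in which $dx=d\sigma\,dz$ and $\rho_0=\sign z$. Let $e_z$ be the coordinate field of $z$. On $\Gamma$ we have $e_z=\nabla z=\nu$. For a compactly supported Lipschitz field $\Theta(\sigma,z)\in T_\sigma\Gamma$ define
\[
\cC\Theta:=\partial_z\Theta-(\divv_\Gamma\Theta)e_z.
\]
This field is divergence-free. Integration by parts shows that it is orthogonal to all curl-free fields, so it has mean zero. We call a function piecewise smooth if it is smooth up to the boundary on each component of $\Omega\setminus\Gamma$.

\begin{lemma}\label{lem:decomp}
Every piecewise smooth vector field has the form $U+\rho_0\cC\Theta+\nabla q$. Here $U$ is smooth, divergence-free and tangent to $\partial\Omega$, $\Theta$ is smooth with $\Theta|_{z=0}=0$, and $q$ is continuous and piecewise smooth.
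\end{lemma}

\begin{proof}
By elliptic regularity for the transmission problem, both parts of the Helmholtz decomposition are piecewise smooth. Let $w^\pm$ be smooth extensions of the $\sigma$-components of the divergence-free part from $\pm z>0$. Let $\Theta=\frac12\int_0^z(w^+-w^-)$ near $z=0$. After subtracting $\rho_0\cC\Theta=\cC(\rho_0\Theta)$ we are left with a divergence-free field whose $\sigma$-component is smooth across $\Gamma$. Its $z$-component is then smooth as well.
\end{proof}

In particular, we can write
\begin{equation}\label{eq:first}
-\rho_0e_n=U_1+\rho_0\cC\Theta_1+\nabla q_0.
\end{equation}
On $\Gamma$ we have $U_1\cdot\nu=w\cdot\nu$, and comparison of the tangential jumps gives $\partial_z\Theta_1=-\tau$.

Let $U:=tU_1+t^3U_3+t^5U_5$, where $U_3,U_5$ are smooth, divergence-free and tangent to $\partial\Omega$. They are needed only in Section \ref{sec:sub} and may be taken to be zero before. The flow $X_t$ of $U$ is a smooth function of $(x,t^2)$.

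From now on $(\sigma,z)$ denote the coordinates of $X_t^{-1}(x)$, and $\cC_t$ is the operator $\cC$ in these moving coordinates. We set
\[
\rho^\sharp:=\rho_0\circ X_t^{-1},\qquad y:=z/t^2,\qquad\text{so that}\quad dx=t^2\,d\sigma\,dy.
\]
The quantities $\nu,\tau,c,s$ are evaluated at $\sigma$, primes denote $\partial_y$, and $\iint$ is the integral over $\Gamma\times\R$. For a velocity $U+t\tilde v$ and a function $\Psi(\sigma,y,t)$,
\begin{equation}\label{eq:material}
t\big(\partial_t+(U+t\tilde v)\cdot\nabla\big)\Psi=t\partial_t\Psi+(\tilde v\cdot\nabla z-2y)\Psi'+t^2d_\sigma\Psi[\tilde v\cdot\nabla\sigma],
\end{equation}
where on the right $\partial_t$ is taken at fixed $(\sigma,y)$. For bounded $y$ we have $\nabla z=\nu+O(t^2)$.

\subsection{The relative energy}

Fix a smooth function $\chi$, equal to $\sign y$ for $|y|\geq y_0$, such that $\phi:=(y\chi)'$ satisfies $|\phi'|\leq\frac12$. This is achieved by a dilation. We compare an averaged solution with the smooth divergence-free field $V$ given by
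\[
V:=U+t\,\cC_t\big(\chi(y)\Theta_1\big),\qquad u:=v-V,\qquad G:=D+\tfrac12\|u\|^2.
\]

\begin{lemma}\label{lem:rel}
For every averaged solution, $G$ is locally absolutely continuous for $t>0$, and
\begin{multline*}
\dot G=\int_\Omega\frac{\phi'}t(u\cdot\nu)(u\cdot\tau)+(\phi-2y\phi'-\sign y)\,u\cdot\tau-(\rho-\rho^\sharp)u_n\,dx\\
+O\big(t\|u\|^2+t^2\|u\|\big).
\end{multline*}
The first two terms of the integrand are supported in $\{|y|\leq y_0\}$.
\end{lemma}

\begin{proof}
We have $G=-\int_0^t\int_\Omega\rho v_n-\int_\Omega v\cdot V+\frac12\|V\|^2$. Testing the momentum balance with $V$ gives
\begin{equation}\label{eq:rel}
\dot G=-\int_\Omega u\cdot\big(u\cdot\nabla V+\partial_tV+V\cdot\nabla V+\rho e_n\big)\,dx.
\end{equation}
For bounded $y$, the field $(V-U)/t$ is a smooth function of $(\sigma,y,t^2)$ which equals $-\phi\tau$ at $t=0$. Outside $\{|y|\leq y_0\}$ it equals $\rho^\sharp\cC_t\Theta_1$. By \eqref{eq:material} and \eqref{eq:first}, uniformly in $\Omega$,
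\begin{align*}
u\cdot\nabla V&=-t^{-1}\phi'(u\cdot\nu)\tau+O(t|u|),\\
\partial_tV+V\cdot\nabla V&=-\nabla(q_0\circ X_t^{-1})-\rho^\sharp e_n-(\phi-2y\phi'-\sign y)\tau+O(t^2).
\end{align*}
The gradient does not contribute to \eqref{eq:rel}.
\end{proof}

Let $\zeta$ equal $z$ where $|z|\leq z_0/2$, and $\rho^\sharp z_0/2$ elsewhere. Set
\[
M:=\int_\Omega\zeta(\rho^\sharp-\rho)\,dx=\int_\Omega|\zeta||\rho-\rho^\sharp|\,dx.
\]

\begin{lemma}\label{lem:apriori}
Every admissible averaged solution satisfies
\[
\tfrac12\|u\|^2\leq G\leq Ct^4,\qquad M\leq Ct^4,\qquad\|\rho-\rho^\sharp\|^2\leq Ct^2.
\]
\end{lemma}

\begin{proof}
Splitting $\Omega$ at $|\zeta|=\sqrt M$ gives $\|\rho-\rho^\sharp\|^2\leq C\sqrt M$. Since $\zeta$ is transported by $U$ and $\rho^\sharp\nabla\zeta=\nabla|\zeta|$, the mass balance yields
\[
\dot M=-\int_\Omega(\rho-\rho^\sharp)(v-U)\cdot\nabla\zeta\,dx\leq CM^{1/4}\|u\|+CtM.
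\]
Here we used $(V-U)\cdot\nabla z=-t\chi\divv_\Gamma\Theta_1=O(t|z|)$. Admissibility means $\frac12\|u\|^2\leq G$. By Lemma \ref{lem:rel}, the function $Y:=G+M+t^4$ therefore satisfies $\dot Y\leq Y/t+CY^{3/4}$ for small $t$, that is,
\[
\frac d{dt}(Y/t)^{1/4}\leq Ct^{-1/4}.
\]
Admissibility also gives $\|v\|^2\leq C\int_0^t\|v\|$, hence $\|v\|\leq Ct$ and $Y=O(t^2)$. We can thus integrate from $0$, and obtain $Y\leq Ct^4$.
\end{proof}

In the collar define
\[
\hat u:=u/t,\qquad\xi:=\hat u+(\rho-\phi)\tau,\qquad\omega:=\xi\cdot\nu,\qquad\eta:=\xi\cdot\tau.
\]
We regard these as functions on $\Gamma\times\R$, putting $\rho=\sign y$ and $\xi=\hat u=0$ for $|y|\geq z_0/t^2$. For bounded $y$,
\begin{equation}\label{eq:v}
v=U+t\big(\xi-\rho\tau+O(t^2)\big).
\end{equation}
The collar contributes $t^3\iint\Xi_1$ to the integral in Lemma \ref{lem:rel}, where
\[
\Xi_1:=(\phi'\omega+\phi-2y\phi'-\rho)\,\hat u\cdot\tau-c(\rho-\sign y)\omega.
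\]
Inserting $\hat u=\xi-(\rho-\phi)\tau$ in $\Xi:=\frac14\Xi_1-\frac12|\hat u|^2$, we find
\begin{align*}
\Xi={}&\tfrac34\rho\eta-\tfrac12|\xi|^2-\tfrac c4(\rho-\sign y)\omega+\tfrac14\big[\phi'\eta\omega-(3\phi+2y\phi')\eta\big]\\
&+\tfrac{s^2}4\big[\phi'(\rho-\phi)(2y-\omega)-(\rho-\phi)^2\big].
\end{align*}
Suppose that some average $\av\cdot$ satisfies, for a family of profiles $(Q,N)(\sigma,\cdot)$,
\begin{equation}\label{eq:moments}
\begin{gathered}
\av\rho=r,\qquad\av\omega=0,\qquad\av{\rho\omega}=j,\\
\av\eta=s^2N',\qquad\av{\eta\omega}=s^2(2yN'-3N).
\end{gathered}
\end{equation}
Then the averages of the two square brackets are $-3s^2(\phi N)'$ and $\big(2(Q+|y|)\phi-y\phi^2-y\big)'$. Both have integral zero. Since $\int j=-4\int Q$, we get
\begin{equation}\label{eq:Xi}
\iint\av\Xi=\iint cQ+\tfrac34\av{\rho\eta}-\tfrac12\av{|\xi|^2}.
\end{equation}

\subsection{The upper bound}

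\begin{proposition}\label{prop:upper}
Let $r$ be a mean profile of an admissible averaged solution. Then for a.e.\ $\sigma$ there is a profile $(Q,N)(\sigma,\cdot)$ with density $r(\sigma,\cdot)$, and $J\leq\int_\Gamma\cD_\theta(Q,N)\,d\sigma$.
\end{proposition}

\begin{proof}
\textbf{Step 1. Logarithmic averages.}
Lemma \ref{lem:apriori} gives, for a.e.\ $t$ below some $t_0$,
\begin{equation}\label{eq:bounds}
\iint|\xi|^2+(1+|y|)|\rho-\sign y|\leq C.
\end{equation}
Let $\av\cdot$ denote the limit of $\frac1{|\log\varepsilon|}\int_\varepsilon^{t_0}\E(\cdot)\frac{dt}t$ at fixed $(\sigma,y)$, along a subsequence of the sequence defining $r$. We may assume that it exists weakly-$*$ for $\rho$, weakly in $L^2$ for $\xi$ and $\rho\xi$, and vaguely, as a finite measure, for $\xi\otimes\xi$.

The moving coordinates of the point $\sigma+t^2(y+\frac12w\cdot\nu)\nu$ tend to $(\sigma,y)$ in $C^1_{loc}$ as $t\to0$. Hence $\av\rho=r$. We will repeatedly use that the logarithmic average of $t\frac d{dt}$ of a bounded function tends to zero.

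\textbf{Step 2. Mass balance.}
Let $\psi\in C_c^\infty(\Gamma\times\R)$. Testing with $t^{-2}\psi$ and using \eqref{eq:material} and \eqref{eq:v}, we get
\[
t\frac d{dt}\iint\rho\psi=\iint\big(\rho\omega\psi'-2\rho(y\psi)'\big)+O(t^2).
\]
So $j:=\av{\rho\omega}$ satisfies
\begin{equation}\label{eq:mass}
\iint j\psi'-2r(y\psi)'=0.
\end{equation}
In the same way incompressibility gives $\av\omega'=0$, and hence $\av\omega=0$, since $\av\omega\in L^2$. Therefore $j=\av{(\rho-\sign y)\omega}$, which is integrable by \eqref{eq:bounds}. The function $Q:=y(r-\sign y)-\frac12j$ is integrable as well, and \eqref{eq:mass} says that $Q'=r-\sign y$.

\textbf{Step 3. Momentum balance.}
Assume first that $\psi=\Psi'$ with $\Psi\in C_c^\infty(\Gamma\times\R)$, and let $\Phi:=t^{-1}\cC_t(\Psi\tau)$. Then $t^3\Phi$ is a smooth function of $(\sigma,y,t^2)$ which equals $\psi\tau$ at $t=0$. The quantity $\int_\Omega(v-U)\cdot\Phi\,dx$ is bounded, and
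\begin{align*}
t\frac d{dt}&\int_\Omega(v-U)\cdot\Phi\,dx\\
&=t\int_\Omega(v-U)\cdot(\partial_t+v\cdot\nabla)\Phi-\Phi\cdot\big(\rho e_n+(\partial_t+v\cdot\nabla)U\big)\,dx\\
&=\iint\Big((\eta-s^2\rho)\big((\omega-2y)\psi'-3\psi\big)-\psi\big(s^2\rho+U_1(\sigma)\cdot\tau\big)\Big)+O(t^2).
\end{align*}
The term with $U_1$ vanishes since $\int\psi\,dy=0$. After averaging, the terms with $s^2$ cancel by \eqref{eq:mass}, applied to $s^2\psi$. We are left with
\[
\iint\psi'\av{\eta\omega}-(3\psi+2y\psi')\av\eta=0.
\]
This extends to all $\psi\in C_c^\infty$: apply it to $\psi-\lambda^{-1}\psi(\sigma,y/\lambda)$ and let $\lambda\to\infty$.

Thus the measure $\tilde N:=\frac13(2y\av\eta-\av{\eta\omega})$ satisfies $\tilde N'=\av\eta\in L^2$. Its singular part is finite and invariant under translations in $y$, hence zero. In particular $\av{\eta\omega}\in L^1$. For a.e.\ $\sigma$ we have $\tilde N=O(1+|y|^{1/2})$ and, for $y>0$,
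\[
(y^{-3/2}\tilde N)'=\tfrac12y^{-5/2}\av{\eta\omega}.
\]
Integrating from infinity, and arguing likewise for $y<0$, we get $5\|\tilde N\|_{L^1}\leq\|\av{\eta\omega}\|_{L^1}$. So $\tilde N$ and $y\tilde N'$ are integrable. Put $N:=\tilde N/s^2$ where $s>0$, and $N:=0$ elsewhere. Then \eqref{eq:moments} holds.

\textbf{Step 4. Energy.}
By Lemma \ref{lem:apriori}, the complement of the collar contributes at most $CM^{1/2}\|u\|=O(t^4)$ to $\dot G$. Hence
\[
\frac D{t^4}=\frac{\dot G}{4t^3}-\frac{\|u\|^2}{2t^4}-\frac t4\frac d{dt}\frac G{t^4}\leq\iint\Xi-\frac t4\frac d{dt}\frac G{t^4}+O(t).
\]
For $|y|>y_0$ we have $\Xi\leq C|\rho-\sign y||\xi|$. By \eqref{eq:bounds} the integral of this bound over $\{|y|>Y\}$ is $O(Y^{-1/2})$, uniformly in $t$. As $G/t^4$ is bounded, averaging gives $J\leq\iint\av\Xi$.

We now use \eqref{eq:Xi} and discard the nonnegative singular part of $\av{|\xi|^2}$. The absolutely continuous part of the matrix of second moments of $(1,\rho,\xi)$ is positive semidefinite, so the Cauchy-Schwarz inequality applies to it. It gives $W:=\av{\omega^2}\geq W_0$. In particular $(Q,N)$ is a profile for a.e.\ $\sigma$.

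If $s>0$, then
\[
\tfrac34\rho\eta-\tfrac12|\xi|^2\leq\tfrac{s^2}2\Big(\tfrac9{16}-\big(s^{-2}\eta-\tfrac34\rho\big)^2\Big)-\tfrac12\omega^2.
\]
The variable $s^{-2}\eta-\frac34\rho$ has mean $N'-\frac34r$ and covariance $k$ with $\omega$. Its second moment is therefore at least $(N'-\frac34r)^2+k^2/W$. So the integrand in \eqref{eq:Xi} is bounded by that of $\cD_\theta(Q,N)$. If $s=0$, the same follows from $\eta=0$ and $W\geq W_0$.
\end{proof}

\subsection{Construction of subsolutions}\label{sec:sub}

\begin{proposition}\label{prop:lower}
For every $\varepsilon>0$ there is a subsolution on some time interval which satisfies the assumptions of Proposition \ref{prop:ci} and $D(t)\geq(J_\Gamma-C\varepsilon)t^4$. The constant $C$ depends only on $n$ and $\Gamma$.
\end{proposition}

\begin{proof}
Take $(\varrho,\alpha,\omega)$ and $(Q,N)$ from Lemma \ref{lem:layer}, with $\theta=\theta(\sigma)$. They describe the layer $\mathscr U:=\{|y|<a\}$. In accordance with \eqref{eq:v}, let
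\[
\tilde v:=(\alpha-\varrho)\tau+\omega\nu,\qquad K:=\Cov(\tilde v,\tilde v),\qquad\gamma:=\E\varrho\alpha.
\]

\textbf{Step 1. The outer flow.}
Let $F$ be a smooth vector field, to be fixed in Step 4. Set
\[
\Theta:=t\Theta_1+t^3\Theta_3+t^5\Theta_5,\quad q:=q_0+t^2q_2+t^4q_4,\quad V^\sharp:=U+\rho^\sharp\cC_t\Theta.
\]
We can choose the coefficients, of the type described in Lemma \ref{lem:decomp}, such that off $X_t(\Gamma)$
\begin{equation}\label{eq:outer}
\partial_tV^\sharp+V^\sharp\cdot\nabla V^\sharp+\nabla(q\circ X_t^{-1})+\rho^\sharp e_n=t^4F+O(t^6).
\end{equation}
Indeed, the left-hand side composed with $X_t$ is piecewise smooth in $(x,t^2)$, and it vanishes at $t=0$ by \eqref{eq:first}. For $l=3,5$, its coefficient of $t^{l-1}$ is $l(U_l+\rho_0\cC\Theta_l)+\nabla q_{l-1}$ plus a piecewise smooth field determined by the earlier coefficients. So Lemma \ref{lem:decomp} can be applied twice. Only $U_5,\Theta_5,q_4$ depend on $F$.

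\textbf{Step 2. Density, velocity and flux.}
Choose $r_1\in C_c^\infty(\Gamma\times(-a,a))$ with $4\int r_1\,dy=-\int\divv_\Gamma(\gamma\tau)\,dy$. Then
\[
2r_1-2yr_1'+\divv_\Gamma(\gamma\tau)+j_1'=0
\]
has a solution $j_1$ that vanishes for $|y|\geq a$. Let $\bar\rho:=r+t^2r_1$ in $\mathscr U$ and $\bar\rho:=\rho^\sharp$ outside, and define
\begin{align*}
\bar v&:=U+\cC_t\big(\rho^\sharp\Theta+t^2Q\,\partial_z\Theta|_{z=0}+t^3N\tau\big),\\
m&:=\bar\rho U+\cC_t\Theta+t\gamma\tau+(tj+t^3j_1)e_z.
\end{align*}
In these two formulas $\tau$ and $e_z$ are read as vector fields in the moving coordinates. Outside $\mathscr U$ we have $\bar v=V^\sharp$ and $m=\bar\rho\bar v$. The field $\bar v$ is divergence-free, and since $j'=2yr'$,
\[
\partial_t\bar\rho+\divv m=t^{-1}(j'-2yr')+t\big(2r_1-2yr_1'+\divv_\Gamma(\gamma\tau)+j_1'\big)=0.
\]

For bounded $y$, the argument of $\cC_t$ in $\bar v$ is
\[
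t^2(|y|+Q)\partial_z\Theta|_{z=0}+t^3N\tau+t^5y|y|\,\tilde\Theta(\sigma,t^2y,t^2)
\]
with a smooth field $\tilde\Theta$, and $(|y|+Q)'=r$ is Lipschitz. Hence $\bar\rho$, $(\bar v-U)/t$ and $(m-\bar\rho U)/t$ are smooth functions of $(\sigma,t^2)$ with values in the Lipschitz functions of $y$. At $t=0$ they equal $\E\varrho$, $\E\tilde v$ and $\E\varrho\tilde v$.

As $m-\bar\rho\bar v$ vanishes at $y=\pm a$, we obtain in $\mathscr U$
\[
m-\bar\rho\bar v=t\Cov(\varrho,\tilde v)+O\big(t^3(a-|y|)\big),\qquad1-\bar\rho^2=(1-r^2)\big(1+O(t^2)\big).
\]
By Lemma \ref{lem:layer} (ii) the velocities $v_\pm$ are therefore bounded. The Cauchy-Schwarz inequality gives, for some constant $C_1$,
\begin{equation}\label{eq:hull}
\frac{(m-\bar\rho\bar v)\otimes(m-\bar\rho\bar v)}{1-\bar\rho^2}\leq t^2K+C_1t^4\id\quad\text{in }\mathscr U.
\end{equation}

\textbf{Step 3. The error in the momentum balance.}
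Consider the bounded field
\[
E:=\partial_t\bar v+\divv(\bar v\otimes\bar v+t^2K)+\nabla\big(q\circ X_t^{-1}-t^2(\E\omega^2+cQ)\big)+\bar\rho e_n.
\]
Outside $\mathscr U$ it is given by \eqref{eq:outer}. In $\mathscr U$ it is, by \eqref{eq:material}, a smooth function of $t^2$ with values in $L^\infty(\Gamma\times(-a,a))$. At $t=0$ its parts are
\begin{align*}
\partial_t\bar v+\bar v\cdot\nabla\bar v&=U_1+(1-2y\partial_y)(N'-r)\,\tau,\\
\divv(t^2K)&=(2yN'-3N-j)'\,\tau+(\E\omega^2)'\,\nu,\\
\nabla(q\circ X_t^{-1})&=-U_1-c(\sign y)\nu,\\
-t^2\nabla(\E\omega^2+cQ)&=-(\E\omega^2)'\nu-c(r-\sign y)\nu,\\
\bar\rho e_n&=r\tau+cr\nu.
\end{align*}
Their sum is zero. Thus $E=t^2E_1(\sigma,y)+O(t^4)$ in $\mathscr U$. The bounded function $E_1$ does not depend on $F$, because $F$ affects $U/t$, $\Theta/t$ and $q$ only at order $t^4$.

\textbf{Step 4. Absorbing the error.}
Let $\varsigma$ be the vector measure $(\int E_1\,dy)\,d\sigma$ on $\Gamma$. By Step 3, $t^{-4}E$ is bounded in $L^1$ and converges to $F+\varsigma$ weakly as measures when $t\to0$.

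For a field or measure $B$ whose horizontal components have mean zero, solve $\Delta\Psi=B$ with $\Psi_n=0$ and $\partial_n\Psi_i=0$, $i<n$, on $\partial\Omega$. Put $\cR B:=-(\nabla\Psi+\nabla\Psi^T)$. Then $\divv\cR B+B$ is a gradient, and $(\cR B)e_n$ is normal on $\partial\Omega$. After reflection across the walls, $\cR$ is a convolution on a torus with first derivatives of the Green function. It therefore maps $L^p$, $p>n$, boundedly into $C^0$, and it maps weakly convergent sequences of measures to convergent sequences in $L^1$.

Choose for $-F$ a mollification of $\varsigma$ such that $\|\cR(F+\varsigma)\|_{L^1}<\varepsilon$. For $i<n$,
\[
\int_\Omega E\cdot e_i\,dx=\frac d{dt}\int_\Omega\bar v\cdot e_i\,dx=\frac d{dt}\int_\Omega U\cdot e_i\,dx
\]
is a polynomial in $t$ of degree at most four. It is $o(t^4)$, since $F+\varsigma$ has mean zero. Hence it vanishes, and $S_1:=\cR E$ is defined.

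The field $E$ is bounded and continuous in $t$ with values in $L^p$, $p<\infty$. So $S_1$ is bounded and continuous, and $\|S_1\|_{L^1}\leq\varepsilon t^4$ for small $t$. Define
\[
S:=\bar v\otimes\bar v+t^2K+S_1+\big(|S_1|+C_1t^41_{\mathscr U}+t^5\big)\id.
\]
Multiples of the identity do not affect the momentum balance, and $R\geq t^5\id$ by \eqref{eq:hull}. Moreover $(\bar\rho,\bar v)\to(\rho_0,0)$ in $L^1$ as $t\to0$. Thus $(\bar\rho,\bar v,m,S)$ is a subsolution. On a short time interval it satisfies the assumptions of Proposition \ref{prop:ci}, with $\mathscr V$ the complement of $\overline{\mathscr U}$. The required continuity in $L^2$ follows by dominated convergence.

\textbf{Step 5. Energy.}
Apply Lemma \ref{lem:rel} to the averaged solution associated with this subsolution. Let $\av\cdot$ now denote the expectation for the variables $\rho=\varrho$, $\xi=\alpha\tau+\omega\nu$, for which $\hat u=\tilde v+\phi\tau$. It satisfies \eqref{eq:moments}.

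On $\{|y|\leq a+y_0\}$, the first and second moments of $(\rho,u/t)$ differ from the corresponding averages $\av\cdot$ by at most $C_nt^{-2}|S_1|+O(t^2)$. Elsewhere $\rho=\rho^\sharp$ and $\E|u|^2\leq C_n|S_1|+O(t^5)$. Hence
\[
\Big|\frac{\dot G}{t^3}-\iint\av{\Xi_1}\Big|+\Big|\frac{\|u\|^2}{t^4}-\iint\av{|\hat u|^2}\Big|\leq C_n\varepsilon+O(t).
\]
Since $G\to0$ as $t\to0$, integration gives $t^{-4}D\geq\iint\av\Xi-C_n\varepsilon-O(t)$. Finally, $\iint\av\Xi\geq J_\Gamma-\varepsilon|\Gamma|$ by \eqref{eq:Xi} and Lemma \ref{lem:layer} (iii).
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{thm:curved}]
Statement a) follows from Proposition \ref{prop:upper}.

If $J_\Gamma=0$, then $\theta\equiv\pi$ by Proposition \ref{prop:cell}, and the fluid at rest proves b). If $J_\Gamma>0$, Propositions \ref{prop:lower} and \ref{prop:ci} give bounded weak solutions with $D(t)\geq(J_\Gamma-C\varepsilon)t^4-t^5$. They are admissible if $\varepsilon$ and $T$ are small.

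For c), let $(Q_i,N_i)$ be the profiles that Proposition \ref{prop:upper} associates with the given mean profiles $r_i$. The nonnegative functions $\kappa(\theta)-\cD_\theta(Q_i,N_i)$ tend to zero in $L^1(\Gamma)$. So every subsequence has a further subsequence along which $(Q_i,N_i)(\sigma,\cdot)$ is a maximizing sequence for a.e.\ $\sigma$. Proposition \ref{prop:cell} a) and dominated convergence give the claim.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Bre} Y. Brenier, The initial value problem for the Euler equations of incompressible fluids viewed as a concave maximization problem, Comm. Math. Phys. 364 (2018).
\bibitem{BDS} Y. Brenier, C. De Lellis, L. Sz\'ekelyhidi Jr., Weak-strong uniqueness for measure-valued solutions, Comm. Math. Phys. 305 (2011).
\bibitem{CCF} \'A. Castro, D. C\'ordoba, D. Faraco, Mixing solutions for the Muskat problem, Invent. Math. 226 (2021).
\bibitem{CK} E. Chiodaroli, O. Kreml, On the energy dissipation rate of solutions to the compressible isentropic Euler system, Arch. Ration. Mech. Anal. 214 (2014).
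\bibitem{Daf} C. M. Dafermos, The entropy rate admissibility criterion for solutions of hyperbolic conservation laws, J. Differential Equations 14 (1973).
\bibitem{DS} C. De Lellis, L. Sz\'ekelyhidi Jr., On admissibility criteria for weak solutions of the Euler equations, Arch. Ration. Mech. Anal. 195 (2010).
\bibitem{DM} R. DiPerna, A. Majda, Oscillations and concentrations in weak solutions of the incompressible fluid equations, Comm. Math. Phys. 108 (1987).
\bibitem{FS} C. F\"orster, L. Sz\'ekelyhidi Jr., Piecewise constant subsolutions for the Muskat problem, Comm. Math. Phys. 363 (2018).
\bibitem{GK} B. Gebhard, J. J. Kolumb\'an, Relaxation of the Boussinesq system and applications to the Rayleigh-Taylor instability, arXiv:2008.08853.
\bibitem{GK2} B. Gebhard, J. J. Kolumb\'an, The Rayleigh-Taylor instability with local energy dissipation, arXiv:2505.03278.
\bibitem{GKSz} B. Gebhard, J. J. Kolumb\'an, L. Sz\'ekelyhidi Jr., A new approach to the Rayleigh-Taylor instability, Arch. Ration. Mech. Anal. 241 (2021).
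\bibitem{KMW} K. Kalinin, G. Menon, B. Wu, Scale invariant bounds for mixing in the Rayleigh-Taylor instability, arXiv:2303.01889.
\bibitem{KO} J. J. Kolumb\'an, M. Oroszki, A variational problem for the maximization of energy dissipation during turbulent fluid mixing in Boussinesq approximation, arXiv:2606.15347.
\bibitem{MS} F. Mengual, L. Sz\'ekelyhidi Jr., Dissipative Euler flows for vortex sheet initial data without distinguished sign, Comm. Pure Appl. Math. 76 (2023).
\bibitem{MO} G. Menon, F. Otto, Dynamic scaling in miscible viscous fingering, Comm. Math. Phys. 257 (2005).
\bibitem{Roc} R. T. Rockafellar, Convex Analysis, Princeton University Press, 1970.
\bibitem{Sz} L. Sz\'ekelyhidi Jr., Weak solutions to the incompressible Euler equations with vortex sheet initial data, C. R. Math. Acad. Sci. Paris 349 (2011).
\bibitem{Conv} A converse to the relative energy inequality for incompressible Euler flows, preprint, arXiv:2612.45491.
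\end{thebibliography}
\end{document}
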